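\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Diode-Limited Kuramoto Platform with Guaranteed Accuracy at Any Coupling Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electronic oscillators coupled through resistors are an inexpensive way to study the Kuramoto model. However, their correspondence with the model rests on approximations whose error is not controlled at strong coupling. Here, we design a circuit of linear elements and diodes for which this error is provably small at every coupling strength. With $2m$ ideal diodes per oscillator, the phases obey the Kuramoto equations for all times, up to a frequency error of at most $7\cdot2^{-m}$ times the total coupling received by each node. The bound does not depend on the network size, the topology, or the natural frequencies. The number of diodes is asymptotically within a factor of two of the minimum for any circuit of linear elements and ideal diodes that reproduces locked states as dc operating points. By contrast, we show that the existing quadrature platform loses its in-phase oscillation once the total coupling reaches the natural frequency, whatever the characteristic of its limiter. The bound yields explicit guarantees for global and cluster synchronization. All results are analytical.
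\end{abstract}

\maketitle

\textit{Introduction}\textemdash
Much of what is known about synchronization in networks has been learned from the Kuramoto model \cite{kuramoto,rodrigues},
\begin{equation}
\dot\phi_i=\omega_i+K\sum_{j\ne i}A_{ij}\sin(\phi_j-\phi_i),\quad i=1,\dots,N, \label{eq:kur}
\end{equation}
where $\omega_i$ are the natural frequencies, $A$ is the adjacency matrix, and $K>0$ is the coupling strength. Physical oscillators also have amplitudes. Phase reduction removes them when the coupling is weak \cite{nakao}, but theoretical studies of Eq.~\eqref{eq:kur} are under no such restriction. A platform meant to test these studies should therefore come with an error bound that holds for every $K$ and every $A$.

One route is to build the nonlinearity into the interaction. Phase-locked loops \cite{pll} and analog computers \cite{song} do so by multiplying signals, and Yawata and Nakao recently constructed nonlinear coupling functions that give Eq.~\eqref{eq:kur} exactly for general limit cycles \cite{yawata}. A related route couples complex variables linearly and equalizes their moduli by tuned gains \cite{roberts}, resets \cite{budzinski}, or switching feedback \cite{giordano}; see Ref.~\cite{delabays} for an error analysis of the linear model itself. Analog spin machines address the same amplitude problem with auxiliary variables \cite{leleu,hyperspin} or, for scalar spins, with hard walls \cite{goto}. Among these schemes, those that reproduce the Kuramoto dynamics rely on products or moduli of signals, which the hardware must supply as ideal operations.

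The other route uses only resistive coupling and diode limiters, as in networks of Wien bridge oscillators \cite{english}. Its most general version is the platform of Freitas \textit{et al.}~\cite{freitas}, in which quadrature oscillators are coupled through both of their outputs on an arbitrary weighted, directed network. Their reduction to Eq.~\eqref{eq:kur} takes the amplitudes to be equal and absorbs the limiter current into a constant frequency shift. These two approximations are supported numerically and experimentally, and simulations of the circuit equations deviate from the Kuramoto order parameter by 2.99--6.63\% on average. It has remained open whether a circuit of this kind can be made arbitrarily accurate, uniformly in the coupling, and at what cost.

In this Letter, we answer both questions. We first show that the limiter of Ref.~\cite{freitas} must fail at sufficiently strong coupling. We then keep the coupling network, add a self-loop to each node, and replace the limiter with a cascade of full-wave rectifiers. The cascade is a circuit version of the Ben-Tal--Nemirovski description of a regular polygon \cite{btn,kaibel}, obtained through the classical correspondence between diode networks and linear programs \cite{dennis,chua}. Our main result is that each added pair of diodes halves a rigorous bound on the error in Eq.~\eqref{eq:kur}, with no separation of time scales. A lower bound shows that this exponential rate is the best possible for a broad class of circuits, up to a factor of two in the exponent.

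\smallskip
\textit{Quadrature oscillator circuit}\textemdash
We combine the two output voltages of oscillator $i$ into $z_i=x_i+\ii y_i$, with $x_i=v_{\cos,i}$ and $y_i=v_{\sin,i}$. Under the design conditions of Ref.~\cite{freitas}, the auxiliary voltage of that circuit decouples, and identical oscillators obey
\begin{equation}
\dot z_i=\ii\omega z_i+K\sum_{j}A_{ij}z_j-\frac{I_\ell(x_i)}{C}, \label{eq:old}
\end{equation}
where $C$ is the integrating capacitance. The limiter current $I_\ell$ is real, so it senses and acts along a single axis.

This restricts the coupling. For any continuous $I_\ell$ and any symmetric $A$, every periodic solution of Eq.~\eqref{eq:old} satisfies
\begin{equation}
\langle|\ddot y|^2\rangle=\omega^2\langle|\dot y|^2\rangle-K^2\langle|A\dot y|^2\rangle, \label{eq:balance}
\end{equation}
where $y=(y_1,\dots,y_N)$ and $\langle\cdot\rangle$ is the average over a period [Supplementary Material (SM), Sec.~SI]. The identity is in the spirit of Groszkowski's reactive power balance \cite{grosz}. If all rows of $A$ sum to $d$, it implies that an in-phase oscillation has a frequency $\Omega$ with
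\begin{equation}
\Omega^2\le\omega^2-K^2d^2 . \label{eq:nogo}
\end{equation}
\textit{Hence no in-phase oscillation exists for $Kd\ge\omega$, whatever the limiter characteristic.} For all-to-all coupling with unit weights and $K\ge\omega$, there is no periodic oscillation of any kind. The Kuramoto model, in contrast, has an in-phase solution of frequency $\omega$ for every $K$. This does not contradict the measurements of Ref.~\cite{freitas}, where the coupling is called strong relative to the spread of the frequencies. It shows that the design also needs the coupling to be small relative to the frequencies themselves.

\smallskip
\textit{Rectifier Kuramoto platform}\textemdash
Our oscillator consists of two equal integrators, cross-coupled by a pair of resistors that set $\omega_i$. We make two changes to Eq.~\eqref{eq:old}: i) each node feeds back into its own summing amplifiers, and ii) the limiter is a two-port that draws a complex current $J_i$ from both integrators. The network obeys
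\begin{equation}
\dot z_i=(G\kappa_i+\ii\omega_i)z_i+K\sum_{j\ne i}A_{ij}z_j-\frac{J_i}{C}. \label{eq:new}
\end{equation}
Here $G\ge1$ is a fixed number, and
\begin{equation}
\kappa_i\ge K\sum_{j\ne i}|A_{ij}|,\qquad \kappa_i>0, \label{eq:kappa}
\end{equation}
is the total coupling received by node $i$, or any upper bound on it. The gain $G\kappa_i$ is a diagonal entry of the resistor network, so it follows $K$ automatically. Its role is to keep $z_i$ pressed against the limiter for every input.

The limiter has $m\ge4$ stages. Stage $k$ receives a pair of voltages $w_{k-1}\in\mathbb C$, with $w_0=z_i$. It passes $\re w_{k-1}$ unchanged, sends $\im w_{k-1}$ through a two-diode full-wave rectifier with output $s_k$, and rotates the result by $\alpha_k=\pi/2^k$:
\begin{equation}
w_k=e^{-\ii\alpha_k}\left(\re w_{k-1}+\ii s_k\right). \label{eq:volt}
\end{equation}
The ideal diodes carry currents $j_k^\pm$ and impose
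\begin{equation}
j_k^\pm\ge0,\quad s_k\ge\pm\im w_{k-1},\quad j_k^\pm(s_k\mp\im w_{k-1})=0. \label{eq:diode}
\end{equation}
The rotation is an ideal transformer, which can be emulated down to dc by summing amplifiers with weights $\cos\alpha_k$ and $\sin\alpha_k$. If $J^{(k)}$ is the current leaving stage $k$ and $J^{(0)}=J_i$, Kirchhoff's current law gives
\begin{equation}
\begin{aligned}
e^{\ii\alpha_k}J^{(k)}&=c_k+\ii(j_k^++j_k^-),\\
J^{(k-1)}&=c_k+\ii(j_k^+-j_k^-),
\end{aligned}\label{eq:curr}
\end{equation}
where $c_k$ is the current in the unrectified branch. One output of the last stage is tied to a dc source and the other is left open, so that $\re w_m=V$ and $\im J^{(m)}=0$.

Each stage folds the plane in half. As shown in SM, Sec.~SII, \textit{the $2m$ diodes confine $z_i$ to a regular polygon with $2^m$ sides and inradius $V$, and $J_i$ is an outward normal to this polygon.} Thus, with
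\begin{equation}
\beta=\pi/2^m,\qquad \rho=1/\cos\beta, \label{eq:poly}
\end{equation}
no current flows for $|z_i|<V$, the amplitude never exceeds $\rho V$, and the angle between $J_i$ and $z_i$ is at most $\beta$. Polyphase rectifiers have long been used to stabilize single oscillators \cite{vannerson}. What matters here is that the returned current is almost radial, as well as that the amplitude is almost constant.

\smallskip
\textit{Mapping the circuit and Kuramoto models}\textemdash
We write $z_i=r_ie^{\ii\phi_i}$ and split the limiter current into radial and tangential rates, $p_i+\ii q_i=J_i\bar z_i/(Cr_i^2)$. Equation~\eqref{eq:new} becomes
\begin{align}
\frac{\dot r_i}{r_i}&=G\kappa_i+K\sum_{j\ne i}A_{ij}\frac{r_j}{r_i}\cos(\phi_j-\phi_i)-p_i, \label{eq:r}\\
\dot\phi_i&=\omega_i+K\sum_{j\ne i}A_{ij}\frac{r_j}{r_i}\sin(\phi_j-\phi_i)-q_i. \label{eq:phi}
\end{align}
The argument needs only three properties of each limiter, for some constants $\rho\ge1$ and $0\le\beta<\pi/2$:
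\begin{enumerate}
\item[i)] $|q_i|\le p_i\tan\beta$ for $V\le r_i\le\rho V$;
\item[ii)] $p_i\le(G-\rho)\kappa_i$ for $r_i$ slightly below $V$;
\item[iii)] $p_i\ge(G+1)\kappa_i$ for $r_i$ slightly above $\rho V$, unless these amplitudes are inaccessible.
\end{enumerate}
They can be checked on an isolated node. The cascade satisfies them with Eq.~\eqref{eq:poly} and $G=\rho$.

Our main result is the following. \textit{Let i)--iii) hold, and consider any solution of Eq.~\eqref{eq:new} with $V\le r_i(0)\le\rho V$ for all $i$. Then $V\le r_i(t)\le\rho V$ for all $t\ge0$, and there are phases $\theta_i(t)$ with $|\theta_i-\phi_i|\le\eta/2$ such that, for almost every $t\ge0$,}
\begin{equation}
\begin{gathered}
\dot\theta_i=\omega_i+\delta_i(t)+K\sum_{j\ne i}A_{ij}\sin(\theta_j-\theta_i),\\
|\delta_i(t)|\le\epsilon\,\kappa_i,
\end{gathered}\label{eq:main}
\end{equation}
\textit{where $\eta=\tan\beta\,\ln\rho$ and}
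\begin{equation}
\epsilon=(G+\rho)\tan\beta+(\rho-1)+\eta . \label{eq:eps}
\end{equation}

The proof has three steps. First, we confine the amplitudes. The function $\max_ir_i$ is absolutely continuous. If it were slightly above $\rho V$, then Eq.~\eqref{eq:r} at a maximizing node, where $r_j/r_i\le1$, would give $\dot r_i/r_i\le(G+1)\kappa_i-p_i\le0$. Hence it cannot exceed $\rho V$. If some $r_i$ were slightly below $V$, property ii) would give
\begin{equation}
\dot r_i\ge(G\kappa_i-p_i)r_i-\kappa_i\rho V\ge-\rho\kappa_i(V-r_i).
\end{equation}
By Gr\"onwall's inequality, $V-r_i$ cannot grow from zero to a positive value. It follows that $|r_j/r_i-1|\le\rho-1$.

Second, we bound the phase accumulated through the limiter, $Q_i(t)=\int_0^tq_i\,dt'$. The instantaneous current can be large when $\omega_i$ is large, but its integral is fixed by the amplitude balance. Integrating Eq.~\eqref{eq:r} from $s$ to $t>s$ gives $\int_s^tp_i\,dt'\le(G+\rho)\kappa_i(t-s)+\ln\rho$. Property i) then yields
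\begin{equation}
|Q_i(t)-Q_i(s)|\le a_i|t-s|+\eta, \label{eq:Q}
\end{equation}
with $a_i=(G+\rho)\kappa_i\tan\beta$. The natural frequency does not appear in this estimate.

Third, we split $Q_i$ into a slow drift and a bounded ripple using the Lipschitz envelope \cite{mcshane}
\begin{equation}
L_i(t)=\inf_{s\ge0}\left[Q_i(s)+a_i|t-s|\right]+\eta/2 .
\end{equation}
This function is $a_i$-Lipschitz, and Eq.~\eqref{eq:Q} gives $|Q_i-L_i|\le\eta/2$. We set $\theta_i=\phi_i+Q_i-L_i$. Then $\dot\theta_i$ equals the right-hand side of Eq.~\eqref{eq:phi} with $q_i$ replaced by $\dot L_i$, and $|\dot L_i|\le a_i$. Replacing $r_j/r_i$ by $1$ changes the sum by at most $(\rho-1)\kappa_i$. Replacing $\phi_j-\phi_i$ by $\theta_j-\theta_i$ changes it by at most $\eta\kappa_i$. Adding the three errors proves Eqs.~\eqref{eq:main} and \eqref{eq:eps}.

For the cascade, $\epsilon=2\rho\tan\beta+\rho-1+\eta$. The ratio $\epsilon/\beta$ increases with $\beta$, and $\epsilon<7/16$ at $m=4$, so
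\begin{equation}
\boxed{\;\epsilon\le7\cdot2^{-m}\quad\text{for all }K,\ N,\ A,\text{ and }\omega_i.\;} \label{eq:rate}
\end{equation}
Fourteen diodes give $\epsilon<5\%$, twenty give $\epsilon<0.62\%$, and twenty-six give $\epsilon<0.08\%$. The ripple $\eta\simeq\beta^3/2$ is much smaller still. The limit $m\to\infty$ is a circular wall, for which $\epsilon=0$, in line with the constant-modulus schemes cited above. The initial condition is easy to prepare: with the links open, the self-loop drives any nonzero $z_i$ to the limiter in finite time.

The proof uses the weights only through Eq.~\eqref{eq:kappa}. It therefore covers directed, signed, and time-dependent networks. It also covers complex weights, which are wired by crossing the sine and cosine channels and give Kuramoto--Sakaguchi phase lags. A stray input of size at most $\xi V$ in Eq.~\eqref{eq:new} adds $\xi$ to the bound on $|\delta_i|$, provided that $\xi$ is also added to the right-hand side of Eq.~\eqref{eq:kappa}. Nor does the result require ideal diodes. In SM, Sec.~SIV, we verify i)--iii) with $\epsilon<1\%$ for a ring of 64 matched exponential diodes at $V\approx10$~V.

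\smallskip
\textit{Minimum number of diodes}\textemdash
We now ask whether a different design could do much better, for instance by using diodes to emulate multipliers \cite{yarotsky}. Consider any time-invariant node made of linear elements, constant sources, and $D$ ideal diodes. It may contain any number of amplifiers, capacitors, and inductors, and its input $u\in\mathbb C$ may enter anywhere. In Eq.~\eqref{eq:new}, this input is $u=K\sum_{j\ne i}A_{ij}z_j$.

We test the node in the strong-coupling limit $\omega/\kappa=0$, where a Kuramoto oscillator driven by a constant $u$ locks to the phase of $u$. We say that the node passes with error $\epsilon$ if, whenever $\kappa V/2\le|u|\le\kappa V$, it has a dc operating point with
\begin{equation}
\left|z-Vu/|u|\right|\le\epsilon V. \label{eq:test}
\end{equation}
This asks for less than Eq.~\eqref{eq:main}, since it involves neither transients nor stability. We assume only that almost every $u$ has finitely many dc outputs $z$. \textit{Every such node that passes with error $\epsilon\le1/8$ has}
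\begin{equation}
D\ge\log_2\frac1\epsilon-\log_2\ln\frac1\epsilon-3. \label{eq:lower}
\end{equation}
Indeed, $z$ is an affine function of $u$ in each of the $2^D$ conduction patterns, and one affine function can satisfy Eq.~\eqref{eq:test} on at most a fraction $8\epsilon\ln(1/\epsilon)$ of the inputs (SM, Sec.~SIII). In particular, no such circuit is exact.

The cascade belongs to this class. With $D\le2\log_2(1/\epsilon)+8$ it passes the test and also obeys Eq.~\eqref{eq:main} on every network. The cost of accuracy is therefore $\Theta(\log(1/\epsilon))$ diodes per oscillator, and the cascade is asymptotically within a factor of two of the optimum. Circuits that never settle under a constant input, such as clocked time-division multipliers, fall outside the lower bound.

\smallskip
\textit{Predictions for phase transitions}\textemdash
Equation~\eqref{eq:main} is a Kuramoto model with slightly perturbed frequencies, so the usual estimates \cite{dorfler} become guarantees for the circuit. Let $d=\max_i\sum_{j\ne i}|A_{ij}|$ and $\kappa_i=Kd$. By Gr\"onwall's inequality, each $\theta_i$ stays within $\frac\epsilon2(e^{2Kdt}-1)$ of the solution of Eq.~\eqref{eq:kur} that starts from $\theta(0)$. Synchronization thresholds and locked states are reproduced without this growth in time.

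For a symmetric pair with unit weight and detuning $\Delta$, the phase difference obeys $\dot\psi=\Delta+\delta_1-\delta_2-2K\sin\psi$. It stays bounded if $|\Delta|<2K(1-\epsilon)$ and drifts if $|\Delta|>2K(1+\epsilon)$. The transition of the circuit thus lies between $K_c/(1+\epsilon)$ and $K_c/(1-\epsilon)$, where $K_c=|\Delta|/2$ is the Kuramoto value.

For larger networks with $A_{ij}\ge0$, let $\phi^*(t)$ be a locked solution of Eq.~\eqref{eq:kur} whose phase differences along links are at most $\chi<\pi/2$. Let $W$ be the difference between the largest and smallest of the deviations $\theta_i-\phi_i^*$, and define
\begin{equation}
\Lambda=\min_{i\ne k}\Big[A_{ik}+A_{ki}+\sum_{j\ne i,k}\min(A_{ij},A_{kj})\Big].
\end{equation}
While $\chi+W\le\pi/2$, the sine has slope at least $\cos(\chi+W)$ on every link. Subtracting the equations of the two extreme nodes gives
\begin{equation}
\dot W\le K\left[2\epsilon d-\Lambda W\cos(\chi+W)\right].
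\end{equation}
Suppose that $W(0)\le W_0<\pi/2-\chi$ and $2\epsilon d<\Lambda W_0\cos(\chi+W_0)$. Then $W\le W_0$ for all times, and $\limsup W\le2\epsilon d/[\Lambda\cos(\chi+W_0)]$. The order parameter $R=|N^{-1}\sum_je^{\ii\phi_j}|$ differs from its locked value $R^*$ by at most $(W+\eta)/2$, so
\begin{equation}
\limsup_{t\to\infty}|R-R^*|\le\frac{\epsilon d}{\Lambda\cos(\chi+W_0)}+\frac\eta2 .
\end{equation}
The coupling strength has canceled. For $A_{ij}=1/N$ we have $\Lambda=1$ and $d<1$. Taking $\chi=\pi/4$ and $W_0=0.1$, twenty diodes per node then keep the long-time error in $R$ below $0.01$, for every $N$ and for arbitrarily large $K$.

\smallskip
\textit{Predictions for cluster synchronization}\textemdash
The same reasoning applies to the two-population network \cite{montbrio} studied in Ref.~\cite{freitas}. Each population has $M$ oscillators, with links of strength $K_p/M$ inside it and $K/M$ between populations, so we take $\kappa=K_p+K$. Let $\Delta$ be the range of natural frequencies in one population and $W\le\pi$ the range of its phases $\theta_i$.

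We again compare the two extreme nodes. The inequality $\sin a+\sin b\ge\sin(a+b)$, valid for $a,b\ge0$ with $a+b\le\pi$, shows that the internal links contribute at most $-K_p\sin W$ to $\dot W$. The other population acts through a common field of modulus at most $K$ and contributes at most $2K\sin(W/2)$. A population that starts in an arc of length $W_0<\pi$ therefore stays in an arc of that length if
\begin{equation}
\Delta+2\epsilon\kappa<K_p\sin W_0-2K\sin(W_0/2).
\end{equation}
Internal links cancel in the mean phase of each population. The two means thus drift apart whenever the mean natural frequencies differ by more than $2K+2\epsilon\kappa$. Together, these conditions guarantee cluster synchronization for every $M$. They differ from the corresponding sufficient conditions for Eq.~\eqref{eq:kur} only by the term $2\epsilon\kappa$.

\smallskip
\textit{Conclusions}\textemdash
Resistive coupling and diode limiting suffice to realize the Kuramoto model to any prescribed accuracy, on any network and at any coupling strength. The approximations of Ref.~\cite{freitas} are replaced by the bound in Eqs.~\eqref{eq:main} and \eqref{eq:rate}, which holds even where the single-axis design cannot oscillate. The number of diodes grows only logarithmically with the inverse error, and this growth cannot be improved among circuits that lock at dc operating points.

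These are statements about circuit equations. We have not built or simulated the circuit, and the numbers above are evaluations of the bounds. In hardware, amplifier bandwidth and output current will limit $K$, and mismatch between the integrators will produce a stray input proportional to $\omega_i$. The cascade also assumes ideal diodes and exact ratios, and we have not analyzed its sensitivity to either. Properties i)--iii) offer a way to handle limiter imperfections, because measuring $\rho$ and $\beta$ on each node bounds their effect in every network assembled from those nodes. Closing the factor of two in the diode count remains open; a similar gap is known for linear descriptions of regular polygons \cite{vandaele}.

\section*{Supplementary Material}

\subsection*{SI. Limit of the single-axis limiter}

In real form, Eq.~\eqref{eq:old} reads
\begin{equation}
\dot x=KAx-\omega y-I_\ell(x)/C,\qquad \dot y=\omega x+KAy, \tag{S1}
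\end{equation}
with $I_\ell$ applied componentwise. Total derivatives average to zero over a period. Since $A$ is symmetric, this includes $\dot x\cdot Ax$, $\dot y\cdot Ay$, and $\ddot y\cdot A\dot y$, as well as $\dot x\cdot I_\ell(x)$. Multiplying the two equations by $\dot x$ and $\dot y$, respectively, and averaging gives
\begin{equation}
\langle|\dot x|^2\rangle=-\omega\langle\dot x\cdot y\rangle=\omega\langle x\cdot\dot y\rangle=\langle|\dot y|^2\rangle. \tag{S2}
\end{equation}
Differentiating the second equation gives $\omega\dot x=\ddot y-KA\dot y$. Squaring, averaging, and using Eq.~(S2) yields Eq.~\eqref{eq:balance}.

A nonconstant solution has $\dot y\not\equiv0$ by Eq.~(S2). If its period is $2\pi/\Omega$, Wirtinger's inequality gives $\langle|\ddot y|^2\rangle\ge\Omega^2\langle|\dot y|^2\rangle>0$. For an in-phase solution, $A\dot y=d\,\dot y$, and Eq.~\eqref{eq:nogo} follows. For all-to-all coupling with unit weights, the eigenvalues of $A$ are $N-1$ and $-1$. Then $|A\dot y|\ge|\dot y|$, and every periodic solution has $\Omega^2\le\omega^2-K^2$.

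\subsection*{SII. Characteristic of the rectifier cascade}

The description of the polygon below is that of Refs.~\cite{btn,kaibel}. We include the argument because we also need the currents.

\textit{Voltages.} Define $\Psi_m=\{0\}$ and $\Psi_{k-1}=\{\pm(\alpha_k+\psi):\psi\in\Psi_k\}$. By downward induction, for $k<m$ the set $\Psi_k$ consists of the odd multiples of $\beta=\alpha_m$ in $(-\alpha_k,\alpha_k)$, where $\alpha_0=\pi$. Let $h_k(w)=\max_{\psi\in\Psi_k}\re(we^{-\ii\psi})$. The set $P=\{z:h_0(z)\le V\}$ is the regular $2^m$-gon with inradius $V$ and circumradius $V/\cos\beta$.

By Eq.~\eqref{eq:volt}, $h_k(w_k)$ is the maximum over $\gamma\in\alpha_k+\Psi_k$ of $\re w_{k-1}\cos\gamma+s_k\sin\gamma$. All these angles lie in $(0,\pi)$. Hence $s_k\ge|\im w_{k-1}|$ implies
\begin{equation}
h_k(w_k)\ge h_{k-1}(w_{k-1}), \tag{S3}
\end{equation}
with equality when $s_k=|\im w_{k-1}|$.

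Call a set of voltages admissible if it satisfies Eq.~\eqref{eq:volt}, the inequalities $s_k\ge|\im w_{k-1}|$, and $\re w_m=V$. Admissible voltages have $h_0(z)\le h_m(w_m)=V$, so $z\in P$. Conversely, for $z\in P$ we choose $s_k=|\im w_{k-1}|$ at every stage, which gives $\re w_m=h_0(z)\le V$, and then raise $s_m$ until $\re w_m=V$. The admissible port voltages are thus exactly the points of $P$.

\textit{Currents.} Take the currents of an operating point with port variables $(z,J)$, and any admissible voltages, marked by primes. Equations~\eqref{eq:volt} and \eqref{eq:curr} give
\begin{multline}
\re\big(\bar J^{(k)}w_k'\big)-\re\big(\bar J^{(k-1)}w_{k-1}'\big)\\
=\sum_\pm j_k^\pm\left(s_k'\mp\im w_{k-1}'\right)\ge0. \tag{S4}
\end{multline}
Summing over $k$, and recalling that $J^{(m)}$ is real, yields $\re(\bar Jz')\le J^{(m)}V$ for all $z'\in P$. By Eq.~\eqref{eq:diode}, equality holds for the voltages of the operating point. Hence $z$ maximizes $\re(\bar Jz')$ over $P$, which means that $J$ lies in the normal cone $N_P(z)$.

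Conversely, if $J\in N_P(z)$, then $z$ solves this linear program over admissible voltages. Its Lagrange multipliers are currents that satisfy Eqs.~\eqref{eq:diode} and \eqref{eq:curr} and $\im J^{(m)}=0$. The port characteristic is therefore exactly $z\in P$, $J\in N_P(z)$.

The normal cone is $\{0\}$ in the interior of $P$. On the boundary, it is generated by the normals of the sides that contain $z$, each of which makes an angle of at most $\beta$ with $z$. This proves properties i)--iii) for $G=\rho$.

Finally, the normal cone of a closed convex set is a maximal monotone operator. An evolution governed by such an operator plus a Lipschitz map has a unique, locally Lipschitz solution for $t\ge0$ from each point of the operator's domain \cite{brezis}. For constant weights, Eq.~\eqref{eq:new} is thus well posed on $P^N$.

\subsection*{SIII. Lower bound on the number of diodes}

We rescale so that $\kappa=V=1$ and write $u=he^{\ii\psi}$ with $1/2\le h\le1$. We measure sets of inputs by $dh\,d\psi$, so that the total measure is $\pi$.

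At dc, capacitors are open circuits and inductors are short circuits. Each diode has either zero voltage and nonnegative current, or zero current and nonpositive voltage. Once one of the $2^D$ patterns is fixed, all constraints are linear, and the possible pairs $(u,z)$ form a convex polyhedron in $\mathbb R^4$. We discard the patterns whose projection onto the $u$ plane has zero area. If one of the remaining polyhedra had dimension three or more, every interior point of its projection would have infinitely many outputs, contrary to our assumption. Each of them therefore lies in the graph of a map $z=Bu+z_0$, with $B$ a real $2\times2$ matrix.

It remains to bound the measure $\mu$ of the inputs for which $|e^{\ii\psi}-hBe^{\ii\psi}-z_0|\le\epsilon$. There are two cases.

If $\|B\|\ge1/2$, the singular value decomposition gives $|Be^{\ii\psi}|\ge\frac12|\cos(\psi-\psi_0)|$ for some $\psi_0$. At fixed $\psi$, two allowed values of $h$ differ by at most $2\epsilon/|Be^{\ii\psi}|$. Using $\sin t\ge2t/\pi$ on $[0,\pi/2]$ and $\epsilon\le1/8$, we find
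\begin{equation}
\mu\le4\int_0^{\pi/2}\!\min\Big\{\frac12,\frac{2\pi\epsilon}{t}\Big\}dt=8\pi\epsilon\Big(1+\ln\frac1{8\epsilon}\Big). \tag{S5}
\end{equation}

If $\|B\|<1/2$, two allowed phases at fixed $h$ satisfy $\frac12|e^{\ii\psi}-e^{\ii\psi'}|\le2\epsilon$. Their angular distance is then at most $2\pi\epsilon$, and $\mu\le\frac12\cdot4\pi\epsilon$.

In both cases $\mu\le8\pi\epsilon\ln(1/\epsilon)$. The patterns must together cover measure $\pi$, so $2^D\cdot8\epsilon\ln(1/\epsilon)\ge1$. This is Eq.~\eqref{eq:lower}.

For the cascade at $\omega=0$, the dc condition is $G\kappa z+u\in N_P(z)$. It has at most one solution in the interior of $P$ and at most one in the relative interior of each side, so there are finitely many in all. Let $z$ be the vertex closest in angle to $u$. Both $z$ and $u$ lie in $N_P(z)$, so $z$ is an operating point. It satisfies $|z-Vu/|u||\le V|\rho e^{\ii\beta}-1|=V\tan\beta$, which is below the error in Eq.~\eqref{eq:eps}. The choice $m=\lceil\log_2(7/\epsilon)\rceil$ therefore meets both Eq.~\eqref{eq:main} and Eq.~\eqref{eq:test} with $D=2m\le2\log_2(1/\epsilon)+8$.

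\subsection*{SIV. A limiter with exponential diodes}

Consider $n=64$ matched diodes that obey the Shockley law with thermal voltage $V_T$. Diode $k$ is driven by $\re(ze^{-\ii\gamma_k})$ minus a common bias, where $\gamma_k=2\pi k/n$, and its current is returned along $e^{\ii\gamma_k}$. The constant terms of the diode law cancel in the sum, leaving
\begin{equation}
J=J_s\sum_{k=1}^ne^{\ii\gamma_k}\exp\left[\sigma\cos(\gamma_k-\phi)\right],\quad\sigma=\frac r{V_T}. \tag{S6}
\end{equation}
The prefactor $J_s$ is set by the bias and by the gain of the return path. Expanding in the modified Bessel functions $\mathcal I_\nu=\mathcal I_\nu(\sigma)$ gives
\begin{equation}
p+\ii q=p_0\sum_{l\in\mathbb Z}\frac{\mathcal I_{ln-1}}{\mathcal I_1}e^{-\ii ln\phi},\qquad p_0=\frac{nJ_s\mathcal I_1}{Cr}. \tag{S7}
\end{equation}
Using $\mathcal I_{-\nu}=\mathcal I_\nu$ and $\mathcal I_{\nu-1}-\mathcal I_{\nu+1}=2\nu\mathcal I_\nu/\sigma$, we obtain $|p/p_0-1|\le S$ and $|q|/p_0\le T$, where
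\begin{equation}
S=\sum_{l\ge1}\frac{\mathcal I_{ln-1}+\mathcal I_{ln+1}}{\mathcal I_1},\qquad T=\sum_{l\ge1}\frac{2ln\,\mathcal I_{ln}}{\sigma\mathcal I_1}. \tag{S8}
\end{equation}
We use the following bounds \cite{amos}, valid for $\nu\ge0$ and $\sigma>0$:
\begin{equation}
\operatorname{arsinh}\frac{\nu+1/2}{\sigma}\le\ln\frac{\mathcal I_\nu}{\mathcal I_{\nu+1}}\le\operatorname{arsinh}\frac{\nu+1}{\sigma}. \tag{S9}
\end{equation}

Take $V=400V_T$, which is about 10~V at room temperature, together with $\rho=1.003$ and $G=2$. It suffices to consider $399\le\sigma\le402$. Since $\operatorname{arsinh}t\ge0.995\,t$ for $0\le t\le0.16$, summing Eq.~(S9) over $\nu$ gives
\begin{equation}
\begin{aligned}
\mathcal I_{65}/\mathcal I_1\le\mathcal I_{63}/\mathcal I_1&\le e^{-0.995\cdot1984/402}<0.0074,\\
\mathcal I_{64}/\mathcal I_1&\le e^{-0.995\cdot2047.5/402}<0.0063.
\end{aligned}\tag{S10}
\end{equation}
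Likewise, $\mathcal I_{\nu+64}/\mathcal I_\nu<e^{-10}$ for $\nu\ge63$. It follows that $S<0.015$ and $T<0.00203$. Property i) thus holds with $\tan\beta=0.0021>T/(1-S)$.

Next, $d\ln p_0/d\sigma=\mathcal I_2/\mathcal I_1>0.99$ by Eq.~(S9). We choose $J_s$ so that $p_0(V)=0.98\kappa$. This makes $J_s$ proportional to $K$, as happens when the diode currents pass through the amplifiers that set $K$. Slightly below $V$,
\begin{equation}
p\le0.98\cdot1.015\,\kappa<0.997\,\kappa=(G-\rho)\kappa. \tag{S11}
\end{equation}
Slightly above $\rho V$, where $\sigma$ has increased by at least $1.2$,
\begin{equation}
p\ge0.98\cdot0.985\,e^{1.188}\kappa>3\kappa=(G+1)\kappa. \tag{S12}
\end{equation}
Properties ii) and iii) therefore hold, and Eq.~\eqref{eq:eps} gives $\epsilon<0.0094$ for every network and every $K$.

\end{document}
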